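\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\renewcommand{\labelenumi}{\arabic{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\M}{\mathsf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gmin}{\gamma_{\min}}
\newcommand{\gmax}{\gamma_{\max}}

\title{Synchronization and Transient Stability in Lossy Power Networks\\ without Overdamping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
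We study the swing equations of a power network with transfer conductances and heterogeneous inertia and damping. D\"orfler and Bullo gave an algebraic condition under which such a network synchronizes, provided that the ratio of inertia to damping lies below an unspecified small constant. We weaken their condition to the optimal one in terms of connectivity, losses, and non-uniformity. We then replace the overdamping assumption by an explicit inertia threshold, below which the synchronous state is exponentially stable and has an explicit region of attraction. The threshold admits strongly underdamped generators, is infinite for lossless networks, and is asymptotically optimal as the non-uniformity tends to zero. For small inertia we recover the full region of attraction of the first-order model, with constants independent of the network size. Finally, for arbitrary connected topologies, we determine the exact worst-case inertia threshold for given phase cohesiveness, phase shifts, and weighted degree.
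\end{abstract}

\section{Introduction}

The generators of a power grid must return to a common frequency after a disturbance. In a lossless network this problem has an energy function, and the local stability of an operating point does not depend on inertia. Transfer conductances remove both properties: a global energy function need not exist \cite{Chiang}, and inertia can destabilize an operating point \cite{Skar,GS}.

D\"orfler and Bullo \cite{DB} approached lossy networks through a first-order model of non-uniform Kuramoto oscillators. Their main theorem states that these oscillators synchronize if the connectivity outweighs the losses and the non-uniformity. Tikhonov's theorem transfers the conclusion to the swing equations when the inertia is sufficiently small, but it gives no value for the admissible inertia.

Later work follows three directions. For lossless networks, local stability holds for all inertia \cite{DB11}, regions of attraction are known on connected graphs \cite{CL}, and generic initial data have been treated for uniform coupling and small inertia \cite{CDHR}. For networks with phase shifts, nonlinear results are available for uniform parameters \cite{HKL1,HKL2}, through matrix inequalities \cite{VT}, and on directed graphs \cite{ZZ,ZZ2}. The closest of these to our setting is due to Zhu and Zhang \cite{ZZ}, who assume a small inertia-to-damping ratio common to all generators. For the local stability of a given lossy operating point, Gholami and Sun \cite{GS} found an explicit certificate. The inertia bounds in \cite{ZZ,GS} remain of the overdamped order even when the losses vanish, so they do not connect with the lossless theory.

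This paper makes three contributions. First, we find the optimal synchronization condition for non-uniform Kuramoto oscillators in terms of three scalar network parameters. Second, under the same condition, we prove transient stability of the swing equations for all inertia below an explicit and asymptotically optimal threshold. Third, we find an exact inertia threshold for local stability on arbitrary connected graphs. The last result is related to an eigenvalue bound for Markov generators that was conjectured by Uhl and Seifert \cite{US} and recently proved by Kolchinsky, Ohga, and Ito \cite{KOI}; see Remark~\ref{rem:graph}.

\paragraph{Paper organization.}
Section~\ref{sec:model} introduces the models, and Section~\ref{sec:main} states the main result. Sections~\ref{sec:first} and~\ref{sec:second} analyze the first-order and second-order dynamics. Section~\ref{sec:graph} treats arbitrary topologies. Section~\ref{sec:examples} constructs the networks that prove optimality, and Section~\ref{sec:concl} concludes.

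\paragraph{Notation.}
We write $x_{ij}=x_i-x_j$ and $\osc(x)=\max_{i,j}x_{ij}$. The vector of ones is $\one$, and $\ii$ is the imaginary unit. Angles are lifted to $\mathbb R^n$. The convex sets $\bar\Delta(\gamma)=\{\theta:\osc(\theta)\le\gamma\}$ and $\Delta(\gamma)=\{\theta:\osc(\theta)<\gamma\}$ describe angles in an arc of length $\gamma$. Given damping constants $D_i>0$, we use the inner product $\ip xy=\sum_iD_i\bar x_iy_i$ on $\mathbb C^n$ and its norm $\|\cdot\|$. The orthogonal projection of $x$ onto $\one^\perp$ is $\tilde x$. For real $x$,
\begin{equation}\label{eq:osc}
\osc(x)^2\le 2\|\tilde x\|^2/D_{\min}.
\end{equation}

\section{Models and Problem Setup}\label{sec:model}

\subsection{The Swing Equations and Their Parameters}

The network-reduced model with $n\ge2$ generators is
\[
M_i\ddot\theta_i+D_i\dot\theta_i=\omega_i-\sum\nolimits_jP_{ij}\sin(\theta_{ij}+\varphi_{ij}),
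\]
where $M_i,D_i>0$, $\omega_i\in\mathbb R$, $P_{ij}=P_{ji}\ge0$, $P_{ii}=0$, and $\varphi_{ij}=\varphi_{ji}\in[0,\pi/2)$. Put
\[
a_{ij}=\frac{P_{ij}}{D_i}\cos\varphi_{ij},\quad
b_{ij}=\frac{P_{ij}}{D_i}\sin\varphi_{ij},\quad
B_i=\sum_jb_{ij},\quad
\nu_i=\frac{\omega_i}{D_i}-B_i,\quad
m_i=\frac{M_i}{D_i}.
\]
With $\M=\operatorname{diag}(m_i)$, the \emph{power network model} becomes
\begin{equation}\label{eq:swing}
\M\ddot\theta+\dot\theta=F(\theta),\qquad
F_i(\theta)=\nu_i-\sum\nolimits_ja_{ij}\sin\theta_{ij}+\sum\nolimits_jb_{ij}(1-\cos\theta_{ij}).
\end{equation}
The associated \emph{non-uniform Kuramoto model} is
\begin{equation}\label{eq:kur}
\dot\theta=F(\theta).
\end{equation}
We measure connectivity, losses, and non-uniformity by
\[
\Gamma=\min_{i\ne j}\Big\{a_{ij}+a_{ji}+\sum_{k\ne i,j}\min\{a_{ik},a_{jk}\}\Big\},\qquad
B=\max_iB_i,\qquad W=\osc(\nu).
\]
The pairwise coefficient in $\Gamma$ also appears in the appendix of \cite{DB} and in \cite{ZZ}. We further set
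\[
m=\max_im_i,\qquad \ell=\max_i\sum\nolimits_jP_{ij}/D_i .
\]

A \emph{synchronous state} is a vector $\theta^*$, taken modulo $\one$, with $F(\theta^*)=\Omega\one$ for some $\Omega\in\mathbb R$. Given $\theta^*$, we use the error coordinates $x=\theta-\theta^*-\Omega t\one$ and $v=\dot x$. Under \eqref{eq:swing}, the pair $(\tilde x,v)$ obeys an autonomous system on $\one^\perp\times\mathbb R^n$. Stability of $\theta^*$ means stability of the origin of this system. A solution of either model \emph{synchronizes exponentially to} $\theta^*$ if $(\tilde x,v)\to0$ exponentially.

\subsection{Review of the Singular Perturbation Result}

Let $\Gamma_{\min}=n\min_{i\ne j}a_{ij}$ and $W_0=\max_{i,j}(\omega_i/D_i-\omega_j/D_j)$. The main theorem of \cite{DB} assumes
\begin{equation}\label{eq:DB}
\Gamma_{\min}\cos\varphi_{\max}>W_0+2B .
\end{equation}
It shows that \eqref{eq:kur} leaves $\bar\Delta(\gamma)$ invariant whenever $\gamma\in[0,\pi]$ and $\Gamma_{\min}\sin\gamma\ge W_0+2B$, and that \eqref{eq:kur} synchronizes from the interior of the largest such set. If $\epsilon=M_{\max}/D_{\min}$ is below an unspecified constant, then \eqref{eq:swing} follows \eqref{eq:kur} up to an error $O(\epsilon)$. This error is shown to vanish as $t\to\infty$ if, in addition, $\varphi_{\max}$ is sufficiently small.

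\section{Main Synchronization Result}\label{sec:main}

Our synchronization condition is
\begin{equation}\label{eq:cond}
\Gamma^2>W(W+2B).
\end{equation}
With $K=\sqrt{\Gamma^2+B^2}$, it reads $K>W+B$. When it holds, define
\[
\gamma_*=\arccos\frac BK\in(0,\pi/2],\qquad
\alpha=\arccos\frac{W+B}K\in(0,\gamma_*],\qquad
\gmin=\gamma_*-\alpha,
\]
and
\begin{equation}\label{eq:h}
h(\gamma)=\Gamma\sin\gamma-\max_{i\ne j}\{\nu_i-\nu_j+B_i(1-\cos\gamma)\}
\;\ge\;K\big(\cos(\gamma-\gamma_*)-\cos\alpha\big).
\end{equation}
Since $h(\pi)\le0$, the function $h$ has a first zero $\gmax$ in $(\gamma_*,\pi]$. By \eqref{eq:h}, we have $\gmax\ge\gamma_*+\alpha$ and $h>0$ on $(\gmin,\gmax)$. Finally, set
\begin{equation}\label{eq:mstar}
g=\Gamma\cos\gmin,\qquad \rho=B\sin\gmin,\qquad
m^*=\frac{g+\sqrt{g^2-\rho^2}}{2\rho^2},
\end{equation}
with $m^*=\infty$ if $\rho=0$. Note that $g-\rho=K\sin\alpha=\sqrt{\Gamma^2-W(W+2B)}>0$.

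\begin{theorem}[\textbf{Main synchronization result}]\label{thm:main}
Assume \eqref{eq:cond}. For the non-uniform Kuramoto model \eqref{eq:kur}, the following hold.
\begin{enumerate}
\item \textbf{Phase cohesiveness:} $\bar\Delta(\gamma)$ is positively invariant for all $\gamma\in[\gmin,\gmax]$.
\item \textbf{Frequency synchronization:} $\Delta(\gmax)$ contains exactly one synchronous state $\theta^*$. It lies in $\bar\Delta(\gmin)$, and every solution starting in $\Delta(\gmax)$ synchronizes exponentially to it.
\end{enumerate}
For the power network model \eqref{eq:swing}, the following hold.
\begin{enumerate}\setcounter{enumi}{2}
\item \textbf{Transient stability without overdamping:} If $m<m^*$, then $\theta^*$ is exponentially stable. Moreover, with $\tau=\max\{m,1/(2g)\}$ and $R=\sqrt{g/\tau-1/(4\tau^2)}$, we have $R>\rho$, and a solution synchronizes exponentially to $\theta^*$ if initially
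\begin{equation}\label{eq:region}
\sum_iM_i(\dot\theta_i-\Omega)^2+\sum_{i<j}P_{ij}(\theta_{ij}-\theta^*_{ij})^2
<2gD_{\min}\Big(\frac{(R-\rho)^2}{36\,\ell R}\Big)^2 .
\end{equation}
\item \textbf{Large disturbances:} Let $\theta(0)\in\bar\Delta(\gamma_0)$ with $\gamma_0\in[\gamma_*,\gmax)$, and let $\dot\theta(0)$ be arbitrary. Put $\sigma=\min\{h(\gamma_0),K-B-W\}$ and $V=\max\{2\ell,\max_i|\dot\theta_i(0)-\Omega|\}$. If
\begin{equation}\label{eq:small}
m\le\frac{\sigma}{16\,\ell V},
\end{equation}
then the solution synchronizes exponentially to $\theta^*$.
\item \textbf{Approximation error:} In the setting of 4), let $\hat\theta$ solve \eqref{eq:kur} with $\hat\theta(0)=\theta(0)$. There is a constant $c$, independent of $t$ and of $M_1,\dots,M_n$, such that
\[
\osc\big(\theta(t)-\hat\theta(t)\big)\le cm,\qquad
|\dot\theta_i(t)-F_i(\hat\theta(t))|\le cm+2Ve^{-t/m}
\]
for all $t\ge0$. Both left-hand sides tend to zero as $t\to\infty$.
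\end{enumerate}
The two thresholds are optimal in the following sense.
\begin{enumerate}\setcounter{enumi}{5}
\item \textbf{Optimality:} If $\Gamma>0$ and $B,W\ge0$ satisfy $\Gamma^2<W(W+2B)$, then some network with these parameters fails to synchronize from $\theta(0)=0$. If $\Gamma,B,W>0$ satisfy \eqref{eq:cond}, then there is a four-generator network with these parameters and $m_i\equiv m$ in which $\theta^*$ is unstable whenever
\[
m>m^\sharp:=\frac{\Gamma^3}{B^2W^2}+\frac{\Gamma}{BW}.
\]
For fixed $\Gamma$ and $B$, we have $m^\sharp/m^*\to1$ as $W\to0$.
\end{enumerate}
\end{theorem}

Statements 1) and 2) are proved in Section~\ref{sec:first}, statements 3)--5) in Section~\ref{sec:second}, and statement 6) in Section~\ref{sec:examples}. Theorems~\ref{thm:lyap} and~\ref{thm:uniform} give further regions of attraction under stronger inertia bounds.

\begin{remark}[\textbf{Physical interpretation}]
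Inertia is harmful only through $\rho$, the product of the losses and the sine of the angular spread. If either factor vanishes, every inertia is admissible. For $B=W=\Gamma/5$, formula \eqref{eq:mstar} gives $m^*>500/\Gamma$. For comparison, a mode $m\ddot x+\dot x+\Gamma x=0$ is overdamped only for $m\le1/(4\Gamma)$.
\end{remark}

\begin{remark}[\textbf{Comparison with earlier conditions}]\label{rem:compare}
Since $\Gamma\ge\Gamma_{\min}$ and $W\le W_0+B$, condition \eqref{eq:DB} implies $\Gamma>W+B$, and hence \eqref{eq:cond}. The function $\Gamma_{\min}\sin\gamma-W_0-2B$ is at most $h(\gamma)$ on $[0,\pi]$ and at most the right-hand side of \eqref{eq:h} on $[0,\pi/2]$. Thus $[\gmin,\gmax]$ contains the corresponding interval of \cite{DB}. Also $m\le\epsilon$, and no bound on $\varphi_{\max}$ is needed. For a large uniform network with phase shift $\varphi$, condition \eqref{eq:cond} becomes $W<K(1-\sin\varphi)$, a condition that goes back to Ha, Kim, and Li \cite{HKL1}.
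\end{remark}

\begin{remark}[\textbf{Two assertions that do not carry over}]
The discussion following the main theorem of \cite{DB} asserts local stability for every $\epsilon>0$. The network in statement 6) satisfies \eqref{eq:DB} for small $B$ and $W$, so this assertion fails in the presence of losses. The theorem in \cite{DB} also places $\Omega$ between the extreme initial frequencies. We omit this claim because it can fail on long arcs. For two identical oscillators with $\theta_{12}(0)>\pi/2$ and $a_{12}\sin\theta_{12}(0)$ slightly above $b_{12}>0$, both initial frequencies exceed $\Omega=\nu_1$.
\end{remark}

\section{Analysis of the Non-Uniform Kuramoto Model}\label{sec:first}

We assume \eqref{eq:cond} throughout this section and the next.

\subsection{Phase Cohesiveness}

The first lemma refines the contraction argument of \cite{DB}.

\begin{lemma}[\textbf{Extreme angles}]\label{lem:arc}
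If $\theta_{ij}=\osc(\theta)=\gamma\in(0,\pi]$, then $F_i(\theta)-F_j(\theta)\le-h(\gamma)$.
\end{lemma}

\begin{proof}
For each $k$, the numbers $\theta_{ik}$ and $\theta_{kj}$ are nonnegative with sum $\gamma$. Their sines are therefore nonnegative with sum at least $\sin\gamma$. Hence
$\sum_k(a_{ik}\sin\theta_{ik}+a_{jk}\sin\theta_{kj})\ge\Gamma\sin\gamma$.
The last sum in \eqref{eq:swing} is at most $B_i(1-\cos\gamma)$ for the index $i$ and is nonnegative for the index $j$.
\end{proof}

\subsection{Frequency Synchronization}

Write $-\partial F/\partial\theta=S(\theta)+C(\theta)$, where
\[
(S(\theta)x)_i=\sum\nolimits_ja_{ij}\cos(\theta_{ij})\,x_{ij},\qquad
(C(\theta)x)_i=-\sum\nolimits_jb_{ij}\sin(\theta_{ij})\,x_{ij}.
\]
Both matrices annihilate $\one$, and $S(\theta)$ is self-adjoint. Under \eqref{eq:cond} their sum may have negative edge weights, so the consensus argument of \cite{DB} is not available. We bound the numerical range instead.

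\begin{lemma}[\textbf{Lossless and lossy coupling}]\label{lem:jac}
Let $\theta\in\bar\Delta(\gamma)$ with $\gamma\le\pi/2$. For all $x\in\mathbb C^n$,
\[
\ip x{S(\theta)x}\ge\Gamma\cos\gamma\,\|\tilde x\|^2,\quad
|\ip x{C(\theta)x}|\le B\sin\gamma\,\|x\|^2,\quad
\|C(\theta)x\|\le2B\sin\gamma\,\|\tilde x\|.
\]
\end{lemma}

\begin{proof}
Let $S(0)y=\lambda y$ with $y$ real and nonconstant, and choose $i,j$ with $y_{ij}=\osc(y)$. Then
\[
\lambda y_{ij}=\sum\nolimits_k(a_{ik}y_{ik}+a_{jk}y_{kj})\ge\Gamma y_{ij}.
\]
Thus $S(0)\ge\Gamma$ on $\one^\perp$. The first bound follows from $\ip x{S(\theta)x}=\sum_{i<j}D_ia_{ij}\cos(\theta_{ij})|x_{ij}|^2$.

Since $D_ib_{ij}=D_jb_{ji}$, we have
\[
\ip x{C(\theta)x}=-\sum\nolimits_{i<j}D_ib_{ij}\sin(\theta_{ij})(\bar x_i+\bar x_j)(x_i-x_j).
\]
The inequality $|x_i+x_j||x_i-x_j|\le|x_i|^2+|x_j|^2$ gives the second bound. Consequently the self-adjoint and skew-adjoint parts of $C(\theta)$ each have norm at most $B\sin\gamma$. Since $C(\theta)x=C(\theta)\tilde x$, the third bound follows.
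\end{proof}

For $\theta,\theta'\in\bar\Delta(\gamma)$ and $x=\theta-\theta'$, we have $F(\theta)-F(\theta')=-(\bar S+\bar C)x$, where $\bar S$ and $\bar C$ are the averages of $S$ and $C$ over the segment joining the two points. These averages obey the bounds of Lemma~\ref{lem:jac}. Therefore, for $\gamma\le\pi/2$,
\begin{equation}\label{eq:contract}
\ip{\tilde x}{F(\theta)-F(\theta')}\le-\mu(\gamma)\|\tilde x\|^2,\qquad
\mu(\gamma):=\Gamma\cos\gamma-B\sin\gamma=K\sin(\gamma_*-\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statements 1) and 2)]
By Lemma~\ref{lem:arc}, the upper Dini derivative along \eqref{eq:kur} satisfies $D^+\osc(\theta)\le-h(\osc(\theta))$ when $0<\osc(\theta)\le\pi$. Hence, for $\gamma\in(\gmin,\gmax)$, the set $\bar\Delta(\gamma)$ is positively invariant, and every solution starting in $\Delta(\gmax)$ enters it in finite time. Invariance at the two endpoints follows by continuity.

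By \eqref{eq:contract}, the flow projected onto $\one^\perp$ contracts distances in $\bar\Delta(\gamma)$ at the rate $\mu(\gamma)>0$, for every $\gamma\in[\gmin,\gamma_*)$. Take $\gamma=\gmin$. The time-$t$ maps, $t>0$, are commuting contractions of a compact set, so they have a common fixed point $\theta^*$. This is a synchronous state. Taking $\gamma\in(\gmin,\gamma_*)$ shows that every solution from $\Delta(\gmax)$ synchronizes exponentially to $\theta^*$. This also proves uniqueness.
\end{proof}

\section{Transient Stability of the Power Network Model}\label{sec:second}

\subsection{A Lyapunov Function for Lossy Networks}

We add a cross term to the kinetic energy, a standard device for damped systems that is used for lossless networks in \cite{CL}. For any $\tau\ge m$, let
\[
Q_\tau=\tfrac12\ip v{\M v}+\tfrac1{2\tau}\ip{\tilde x}{\M v}+\tfrac1{4\tau}\|\tilde x\|^2 .
\]
The middle term is at most $\frac12\ip v{\M v}+\frac1{8\tau}\|\tilde x\|^2$ in absolute value. Thus
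\begin{equation}\label{eq:Qbounds}
\tfrac1{8\tau}\|\tilde x\|^2\le Q_\tau\le\ip v{\M v}+\tfrac3{8\tau}\|\tilde x\|^2,
\end{equation}
and $Q_\tau$ is positive definite in $(\tilde x,v)$. If $\dot x=v$ and $\M\dot v+v=u$, then
\begin{equation}\label{eq:Qdot}
\dot Q_\tau=-\|v\|^2+\tfrac1{2\tau}\ip{\tilde v}{\M v}+\ip{v+\tfrac1{2\tau}\tilde x}u
\le-\tfrac12\|v\|^2+\ip{v+\tfrac1{2\tau}\tilde x}u .
\end{equation}
Define
\[
\mathcal V=Q_m+U,\qquad
U=\sum\nolimits_{i<j}P_{ij}\cos\varphi_{ij}\,\big(\cos\theta^*_{ij}-\cos\theta_{ij}-x_{ij}\sin\theta^*_{ij}\big).
\]

\begin{theorem}[\textbf{Strict Lyapunov function}]\label{thm:lyap}
Let $\gamma\in(\gmin,\gamma_*)$ satisfy
\begin{equation}\label{eq:lyap}
4mB^2\sin^2\gamma<\mu(\gamma).
\end{equation}
Then every solution of \eqref{eq:swing} that eventually remains in $\bar\Delta(\gamma)$ synchronizes exponentially to $\theta^*$. This is the case if $\theta(0)\in\bar\Delta(\gamma)$ and
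$\mathcal V(0)<\frac1{16}D_{\min}(4\Gamma\cos\gamma+1/m)(\gamma-\gmin)^2$.
\end{theorem}

\begin{proof}
Let $\theta\in\bar\Delta(\gamma)$, and let $\bar S,\bar C$ be the averages between $\theta^*$ and $\theta$. We have $\dot U=\ip v{\bar Sx}$. Apply \eqref{eq:Qdot} with $u=-(\bar S+\bar C)x$. By Lemma~\ref{lem:jac} and \eqref{eq:contract},
\[
\dot{\mathcal V}\le-\tfrac12\|v\|^2+2B\sin\gamma\,\|v\|\|\tilde x\|-\tfrac{\mu(\gamma)}{2m}\|\tilde x\|^2 .
\]
The right-hand side is negative definite by \eqref{eq:lyap}. The Hessian of $U$ is $S(\theta)$, so $U$ lies between $\frac12\Gamma\cos\gamma\|\tilde x\|^2$ and a constant multiple of $\|\tilde x\|^2$. Hence $\mathcal V$ is comparable to $\|\tilde x\|^2+\|v\|^2$ and decays exponentially while $\theta\in\bar\Delta(\gamma)$.

If $\osc(\theta)=\gamma$, then $\osc(x)\ge\gamma-\gmin$. By \eqref{eq:osc} and \eqref{eq:Qbounds}, $\mathcal V$ is then at least the stated level. A solution starting below this level therefore cannot reach the boundary of $\bar\Delta(\gamma)$.
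\end{proof}

\subsection{The Full Range of Inertia}

For small $\rho$, condition \eqref{eq:lyap} reaches only about $m^*/4$. We cover the remaining range in the frequency domain. In this subsection $S=S(\theta^*)$ and $C=C(\theta^*)$, and $\tau$ and $R$ are as in statement 3).

The inequality $R>\rho$ is equivalent to $\rho^2\tau^2-g\tau+1/4<0$. This holds on an interval of values of $\tau$ with right endpoint $m^*$, and the interval contains $1/(2g)$ because $\rho<g$. Hence $m<m^*$ implies
\[
r:=R-\rho>0 .
\]
The matrices $\M$ and $S+C$ need not commute, so the modes do not decouple. The next lemma handles this by a frequency-dependent choice of the reference angle.

\begin{lemma}[\textbf{Resolvent bound}]\label{lem:res}
Let $0<m_i\le\tau$ for all $i$. For $\xi\in\mathbb R\setminus\{0\}$ and $x\in\mathbb C^n$, the vector $f=(-\xi^2\M+\ii\xi I+S+C)x$ satisfies $\|f\|\ge r\|\tilde x\|$.
\end{lemma}

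\begin{proof}
We may assume $\|\tilde x\|=1$. Since $\ip\one{(I-\ii\xi\M)\one}\ne0$, there is $y\in x+\mathbb C\one$ such that $u=(I-\ii\xi\M)y$ is orthogonal to $\one$. Put $N=\|y\|^2\ge1$ and $T=\ip y{\M y}>0$. Then $\ip{\tilde y}u=\ip yu=N-\ii\xi T$, and the Cauchy--Schwarz inequality gives
\[
N^2+\xi^2T^2\le\|u\|^2=N+\xi^2\|\M y\|^2\le N+\xi^2\tau T .
\]
Thus $0\le N(N-1)\le\xi^2T(\tau-T)$. It follows first that $T\le\tau$, and then that
\begin{equation}\label{eq:T}
\xi^2T\le\tau\xi^2-N(N-1)/\tau .
\end{equation}

The orthogonality of $u$ and $\one$ also reads $\ip y{(-\xi^2\M+\ii\xi I)\one}=0$. Since $S\one=C\one=0$, we obtain
\[
\ip yf=-\xi^2T+\ii\xi N+\ip y{Sy}+\ip y{Cy}.
\]
Define $\eta\in\mathbb R$ by $\ip y{Sy}=\xi^2T+N\eta$. Then $N(\eta+\ii\xi)=\ip yf-\ip y{Cy}$. Lemma~\ref{lem:jac} and $N\ge1$ give $\eta^2+\xi^2\le(\|f\|+\rho)^2$. Using Lemma~\ref{lem:jac}, inequality \eqref{eq:T}, and $N\eta\le\tau\eta^2+N^2/(4\tau)$, we find
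\[
g\le\xi^2T+N\eta\le\tau(\xi^2+\eta^2)+\frac{N-\frac34N^2}{\tau}\le\tau(\|f\|+\rho)^2+\frac1{4\tau}.
\]
Therefore $\|f\|+\rho\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 3)]
In error coordinates, \eqref{eq:swing} reads
\begin{equation}\label{eq:lin}
\M\ddot x+\dot x+(S+C)x=f,
\end{equation}
where the Taylor remainder satisfies
$|f_i|\le\frac12\osc(x)\sum_j(P_{ij}/D_i)(|\tilde x_i|+|\tilde x_j|)$.
The nonnegative matrix $(P_{ij}/D_i)$ is self-adjoint with row sums at most $\ell$, so its norm is at most $\ell$. Hence
\begin{equation}\label{eq:rem}
\|f\|\le\ell\osc(x)\|\tilde x\|.
\end{equation}

\emph{Stability of the linearization:} Consider \eqref{eq:lin} with $f=0$ in the variables $(\tilde x,v)$. Suppose that $(\tilde x,v)$ is an eigenvector with eigenvalue $\ii\xi\ne0$. Lemma~\ref{lem:res} shows that $v/(\ii\xi)$ is a multiple of $\one$. Since $(I+\ii\xi\M)\one\ne0$, the eigenvector must vanish. For the eigenvalue $0$, we would have $v\in\mathbb C\one$ and $v+(S+C)\tilde x=0$. The inner product with $\tilde x$ gives $\tilde x=0$, because $g>\rho$, and then $v=0$. So there is no eigenvalue on the imaginary axis.

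The same argument applies with $\lambda\M$ in place of $\M$, for all $\lambda\in(0,1]$. For small $\lambda$, condition \eqref{eq:lyap} holds, so $\theta^*$ is exponentially stable and the linearization is Hurwitz. By continuity of the eigenvalues, it is Hurwitz for $\lambda=1$.

\emph{Region of attraction:} Let $E=\frac12\ip v{\M v}+\frac12\ip x{Sx}$. By \eqref{eq:osc} and \eqref{eq:region},
\begin{equation}\label{eq:E}
\osc(x)^2\le\frac{4E}{gD_{\min}},\qquad E(0)<gD_{\min}\Big(\frac{r^2}{36\,\ell R}\Big)^2 .
\end{equation}
In particular, $\osc(x(0))<r/(2\ell)$. Suppose that $\osc(x)\le r/(2\ell)$ on $[0,t_1]$, and write $\|\cdot\|_{L^2}$ for the norm on this interval. By \eqref{eq:rem}, we have $\|f\|\le\frac r2\|\tilde x\|$ there.

Let $x^0$ solve $\M\ddot x^0+\dot x^0+Sx^0=0$ with the same initial data as $x$. Along $x^0$, inequality \eqref{eq:Qdot} shows that $Q_\tau+\frac12\ip{x^0}{Sx^0}$ has derivative at most $-\frac g{2\tau}\|\tilde x^0\|^2$. Its initial value is at most $\frac52E(0)$, by \eqref{eq:Qbounds} and $1/\tau\le2g$. Hence
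\[
\|\tilde x^0\|_{L^2}^2\le5\tau E(0)/g .
\]
The difference $x-x^0$ solves \eqref{eq:lin} with zero initial data and input $f-Cx^0$. The linear system is Hurwitz and causal, so Lemma~\ref{lem:res} and Plancherel's theorem give
\[
\|\tilde x-\tilde x^0\|_{L^2}\le\frac1r\Big(\frac r2\|\tilde x\|_{L^2}+2\rho\|\tilde x^0\|_{L^2}\Big).
\]
It follows that $\|\tilde x\|_{L^2}\le(4R/r)\|\tilde x^0\|_{L^2}$. Moreover,
\[
\dot E=-\|v\|^2+\ip v{f-Cx}\le\tfrac14\|f-Cx\|^2\le R^2\|\tilde x\|^2\le(g/\tau)\|\tilde x\|^2 .
\]
Therefore $E(t_1)\le(1+80R^2/r^2)E(0)\le81(R/r)^2E(0)$, and \eqref{eq:E} yields $\osc(x(t_1))<r/(2\ell)$.

By continuity, these estimates hold for every $t_1$. Thus $\tilde x$ and $f$ are square integrable on $[0,\infty)$. The state of a Hurwitz system with square integrable input tends to zero. The convergence is exponential because $\theta^*$ is exponentially stable.
\end{proof}

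\subsection{Large Disturbances}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statements 4) and 5)]
We first record two properties of $h$. If $B_i=B$ and $j\ne i$, then $\Gamma\le\sum_ka_{ik}+a_{ji}$, so
\[
K\le\Big|\sum\nolimits_k(a_{ik}+\ii b_{ik})\Big|+a_{ji}\le2\ell .
\]
Hence $h$ is $2\ell$-Lipschitz. Also, $h$ is a minimum of unimodal functions on $[0,\pi]$, so its minimum over any closed subinterval is attained at an endpoint.

Since $m_i\dot v_i+v_i=F_i(\theta)-F_i(\theta^*)\in[-2\ell,2\ell]$, we have $|v_i(t)|\le V$ for all $t\ge0$. Put $z=\theta+\M v$. Then $\dot z=F(\theta)$ and $|z_i-\theta_i|\le mV$. By \eqref{eq:small},
\begin{equation}\label{eq:z}
|\dot z_i-F_i(z)|\le2\ell mV\le\sigma/8 .
\end{equation}
Let $\gamma_1=\gamma_*-\alpha/2$. From \eqref{eq:h} and $\cos(\alpha/2)\ge(1+\cos\alpha)/2$, we get
\[
h(\gamma_1)\ge\tfrac12K(1-\cos\alpha)=\tfrac12(K-B-W)\ge\sigma/2 .
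\]
The two properties of $h$ now show that $h\ge\sigma/2$ on $[\gamma_1,\gamma_0+2mV]$. This interval lies below $\pi$ because $h(\pi)\le0$. By Lemma~\ref{lem:arc} and \eqref{eq:z}, we have $D^+\osc(z)\le-\sigma/4$ whenever $\osc(z)$ belongs to it. Since $\osc(z(0))\le\gamma_0+2mV$, it follows that $z(t)\in\bar\Delta(\gamma_1)$ for all $t\ge4\pi/\sigma$.

Next, $\sigma\le K\alpha^2/2$ and $\alpha\le\pi/2$ give
\[
2mV\le\frac{\sigma}{8\ell}\le\frac{\alpha^2}8\le\frac\alpha4,\qquad
4mB^2\le2m\ell V\le\frac\sigma8\le\frac{K\alpha^2}{16}<K\sin\frac\alpha4 .
\]
The first chain shows that $\theta(t)$ eventually remains in $\bar\Delta(\gamma_*-\alpha/4)$. The second implies \eqref{eq:lyap} for $\gamma=\gamma_*-\alpha/4$. Statement 4) follows from Theorem~\ref{thm:lyap}.

The solution $\hat\theta$ also lies in $\bar\Delta(\gamma_1)$ for $t\ge4\pi/\sigma$. Up to that time, \eqref{eq:z} and Gronwall's inequality give $z-\hat\theta=O(m)$. After it, \eqref{eq:z} and \eqref{eq:contract} with $\mu(\gamma_1)>0$ keep the projection of $z-\hat\theta$ onto $\one^\perp$ of order $m$. This proves the first bound in 5). For the second, $e_i=\dot\theta_i-F_i(\theta)$ satisfies $|\dot e_i+e_i/m_i|\le2\ell V$ and $|e_i(0)|\le2V$. Hence $|e_i|\le2Ve^{-t/m}+2\ell Vm$, while $|F_i(\theta)-F_i(\hat\theta)|\le\ell\osc(\theta-\hat\theta)$. Both errors tend to zero because both solutions synchronize to $\theta^*$.
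\end{proof}

If all generators have the same ratio $M_i/D_i$, the inertia bound need not depend on the margin $\sigma$. The change of variables below is familiar from overdamped pendulum chains \cite{BM}.

\begin{theorem}[\textbf{Uniform damping}]\label{thm:uniform}
Assume \eqref{eq:cond}, $\Gamma\ge W+B$, and $m_i\equiv m\le1/(8\ell)$. If $\theta(0)$ and $\theta(0)+2m\dot\theta(0)$ both lie in $\Delta(\gmax)$, then the solution of \eqref{eq:swing} synchronizes exponentially to $\theta^*$.
\end{theorem}

By Remark~\ref{rem:compare}, the coupling assumptions hold under \eqref{eq:DB}. For comparison, the assumptions of \cite{ZZ} imply $m<1/(32\ell)$ and $\Gamma>8(W_0+2B)$. That paper also allows directed coupling, which we do not.

\begin{proof}
Let $y=\theta+2m\dot\theta$ and $\Theta=\max\{\osc(\theta),\osc(y)\}$. Fix $\gamma\in(\gmin,\gmax)$ and $i\ne j$. If $\theta\in\bar\Delta(\gamma)$, enclose the angles in an interval of length $\gamma$, and move $\theta_i$ and $\theta_j$ to its upper and lower ends. The total displacement is $\gamma-\theta_{ij}$, and each partial derivative of $F_i-F_j$ is bounded by $2\ell$. Lemma~\ref{lem:arc} gives
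\[
F_i(\theta)-F_j(\theta)\le-h(\gamma)+2\ell(\gamma-\theta_{ij}).
\]
Since $\dot y=-\dot\theta+2F(\theta)$ and $8m\ell\le1$, it follows that, while $\theta\in\bar\Delta(\gamma)$,
\[
2m\dot\theta_{ij}=y_{ij}-\theta_{ij},\qquad 2m\dot y_{ij}\le\gamma-4mh(\gamma)-y_{ij}.
\]
Thus, once $\Theta<\gamma$, this inequality persists, and $\Theta_\infty:=\limsup_{t\to\infty}\Theta\le\gamma-4mh(\gamma)$. In particular $\Theta_\infty<\gmax$. If $\Theta_\infty>\gmin$, letting $\gamma\downarrow\Theta_\infty$ gives a contradiction. Hence $\Theta_\infty\le\gmin$.

Finally, $\Gamma\ge W+B$ gives $g-\rho\ge B$, so $4m\rho^2\le B/2<g-\rho=\mu(\gmin)$. Therefore \eqref{eq:lyap} holds for some $\gamma>\gmin$, and Theorem~\ref{thm:lyap} applies.
\end{proof}

\section{The Exact Inertia Threshold on Arbitrary Topologies}\label{sec:graph}

We now drop condition \eqref{eq:cond} and consider a given synchronous state $\theta^*$. The edges of the network are the pairs $\{i,j\}$ with $P_{ij}>0$. Put
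\[
w_{ij}=P_{ij}\cos(\theta^*_{ij}+\varphi_{ij}),\qquad w_i=\sum\nolimits_jw_{ij},\qquad d=\max_iw_i/D_i .
\]

\begin{theorem}[\textbf{Exact inertia threshold}]\label{thm:graph}
Suppose that the network is connected and that $w_{ij},w_{ji}>0$ on every edge. Define $\kappa\in[0,1)$ in either of the following ways:
\begin{enumerate}
\item[(a)] $\kappa=\max|\tan\theta^*_{ij}|\tan\varphi_{ij}$, with the maximum taken over the edges;
\item[(b)] $\kappa=\tanh\big(\frac12\artanh(\tan\gamma\tan\varphi)\big)$, where $\gamma,\varphi>0$ satisfy $\theta^*\in\bar\Delta(\gamma)$, $\varphi_{\max}\le\varphi$, and $\gamma+\varphi<\pi/2$.
\end{enumerate}
Then $\theta^*$ is exponentially stable for \eqref{eq:swing} if
\begin{equation}\label{eq:exact}
2\kappa^2md\le1 .
\end{equation}
Conversely, for all $\gamma,\varphi$ as in (b) and all $m,d>0$ violating \eqref{eq:exact}, there is a network with these parameters in which $\theta^*$ is unstable.
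\end{theorem}

\begin{remark}[\textbf{Relation to earlier bounds}]\label{rem:graph}
The certificate of \cite{GS} is $2m_iw_i/D_i\le1$ for all $i$. If either $m_i$ or $w_i/D_i$ is independent of $i$, then \eqref{eq:exact} admits $\kappa^{-2}$ times as much inertia. For $\gamma=\pi/6$ and $\tan\varphi=1/4$, this factor is about $190$. For general heterogeneous parameters neither test contains the other.

When the $m_i$ are equal, the modes decouple, and sufficiency of \eqref{eq:exact} can be deduced from the Uhl--Seifert ellipse \cite{US,KOI}. For unequal $m_i$ we need a bound on a quadratic form. Xu, Kolchinsky, Delvenne, and Ito \cite{XKDI} bound the form weighted by the stationary distribution, and they observe that the Uhl--Seifert constant fails for these weights. The next lemma attains that constant by letting the weights depend on the direction in the complex plane.
\end{remark}

\begin{lemma}[\textbf{Interpolated weights}]\label{lem:weights}
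Under the assumptions of Theorem~\ref{thm:graph}, suppose that $\psi\in\mathbb R^n$ satisfies
\begin{equation}\label{eq:gauge}
\big|\tfrac12\log(w_{ij}/w_{ji})+\psi_{ij}\big|\le\artanh\kappa
\end{equation}
on every edge. Then for each $\beta\in\mathbb R$ there are $p_1,\dots,p_n>0$ such that, for all $x\in\mathbb C^n$,
\[
\re\Big[(1+\ii\beta)\sum\nolimits_{i,j}p_iw_{ij}\bar x_ix_j\Big]\le\sqrt{1+\kappa^2\beta^2}\,\sum\nolimits_ip_iw_i|x_i|^2 .
\]
\end{lemma}

\begin{proof}
The Markov chain with rates $w_{ij}$ is irreducible, so there are $q_i>0$ with $\sum_iq_iw_{ij}=q_jw_j$. Set
\[
H=1+\kappa^2\beta^2,\qquad \lambda=\frac H{1+\beta^2}\in(0,1],\qquad
p_i=e^{2(1-\lambda)\psi_i}q_i^\lambda,\qquad y_i=\sqrt{p_i}\,x_i .
\]
Fix an edge $\{i,j\}$. Let $u_0$ be the expression inside the absolute value in \eqref{eq:gauge}. Let $u_1=\frac12\log\frac{q_iw_{ij}}{q_jw_{ji}}$ and $u=(1-\lambda)u_0+\lambda u_1$. The edge contributes
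\[
\sqrt{w_{ij}w_{ji}}\,\re\big[(1+\ii\beta)(e^u\bar y_iy_j+e^{-u}y_i\bar y_j)\big]
\le2\sqrt{w_{ij}w_{ji}}\,|y_i||y_j|\sqrt{\cosh^2u+\beta^2\sinh^2u}
\]
to the left-hand side. The function $\sinh^2$ is convex. Also $\sinh^2u_0\le\kappa^2/(1-\kappa^2)$ and $(1+\beta^2)(1-\lambda)=\beta^2(1-\kappa^2)$. Hence
\[
\cosh^2u+\beta^2\sinh^2u=1+(1+\beta^2)\sinh^2u\le1+\kappa^2\beta^2+H\sinh^2u_1=H\cosh^2u_1 .
\]
Summing over the edges bounds the left-hand side by
\[
\sqrt H\sum_{i,j}w_{ij}\sqrt{\frac{q_i}{q_j}}\,|y_i||y_j|
\le\frac{\sqrt H}2\sum_{i,j}w_{ij}\Big(|y_i|^2+\frac{q_i}{q_j}|y_j|^2\Big)
=\sqrt H\sum_iw_i|y_i|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We have $\frac12\log(w_{ij}/w_{ji})=-\artanh(\tan\theta^*_{ij}\tan\varphi_{ij})$. In case (a), condition \eqref{eq:gauge} holds with $\psi=0$. In case (b), the function $\phi(t)=\artanh(\tan t\tan\varphi)$ is convex on $[0,\gamma]$ and vanishes at $0$. For $\theta^*_{ij}\ge0$, it follows that
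\[
0\le\artanh(\tan\theta^*_{ij}\tan\varphi_{ij})\le\phi(\gamma)\,\theta^*_{ij}/\gamma .
\]
So \eqref{eq:gauge} holds with $\psi=\phi(\gamma)\theta^*/(2\gamma)$.

A real null vector $(\tilde x,v)$ of the linearization has $v=c\one$ and $cD_i+\sum_jw_{ij}x_{ij}=0$ for all $i$. Evaluating at a maximum and at a minimum of $x$ gives $c=0$. Connectivity then gives $\tilde x=0$. Thus $0$ is not an eigenvalue.

Suppose that $s=\chi+\ii\xi\ne0$ is an eigenvalue with $\chi\ge0$. Then $x=v/s\ne0$ satisfies
\[
\big(w_i+D_i(m_is^2+s)\big)x_i=\sum\nolimits_jw_{ij}x_j .
\]
For $\beta=-2m\xi$, we have
\[
\re\big[(1+\ii\beta)(m_is^2+s)\big]=m_i(\chi^2-\xi^2+4m\chi\xi^2)+\chi+2m\xi^2\ge\chi+m\xi^2 .
\]
Multiply the $i$th equation by $(1+\ii\beta)p_i\bar x_i$, sum over $i$, and take real parts. Lemma~\ref{lem:weights} and $w_i\le dD_i$ yield
\[
\chi+m\xi^2\le d\big(\sqrt{1+4\kappa^2m^2\xi^2}-1\big).
\]
If $\xi\ne0$, the right-hand side is strictly less than $m\xi^2$ by \eqref{eq:exact}. If $\xi=0$, it vanishes, while $\chi>0$. Both cases are impossible, so the linearization is Hurwitz. The converse is proved in Section~\ref{sec:ring}.
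\end{proof}

\section{Extremal Networks}\label{sec:examples}

When all $D_i=1$, any symmetric $a_{ij}>0$ and $b_{ij}\ge0$, together with any $\nu$, determine admissible parameters $P_{ij}$, $\varphi_{ij}$, and $\omega_i$. When $m_i\equiv m$, each nonreal eigenvalue $\Lambda$ of $S(\theta^*)+C(\theta^*)$ contributes the roots of $ms^2+s+\Lambda$ to the spectrum of the linearization. By the quadratic formula, one of these roots has positive real part exactly when
\begin{equation}\label{eq:unstable}
m(\im\Lambda)^2>\re\Lambda .
\end{equation}

\subsection{Optimality of the Coupling Condition}

Take $D_i=1$, $a_{ij}=\Gamma/n$, $b_{ij}=B/(n-1)$, $\nu_1=W$, and $\nu_i=0$ for $i\ge2$. This network has the parameters $\Gamma,B,W$. On the invariant set $\theta_2=\dots=\theta_n$,
\[
F_1-F_2=W-\Gamma\sin\theta_{12}+\frac{n-2}{n-1}B(1-\cos\theta_{12}).
\]
As $n\to\infty$, this converges uniformly to $W+B-K\cos(\theta_{12}-\gamma_*)$. If $\Gamma^2<W(W+2B)$, it is bounded below by a positive constant for large $n$. Then $\theta_{12}(t)\to\infty$ from $\theta(0)=0$, both for \eqref{eq:kur} and for \eqref{eq:swing} started at rest with any uniform inertia. This proves the first part of statement 6).

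If instead \eqref{eq:cond} holds, then $F_1-F_2$ has zeros converging to $\gamma_*\pm\alpha$, and these are synchronous states. Hence the bounds $\gmin=\gamma_*-\alpha$ and $\gmax\ge\gamma_*+\alpha$ cannot be improved in terms of $\Gamma,B,W$ either.

\subsection{Asymptotic Optimality of the Inertia Threshold}

Let $n=4$, $D_i=1$, and $\delta=BW/\Gamma$. Set $a_{12}=\Gamma/4+\delta$, and $a_{ij}=\Gamma/4$ on the other five edges. Set $b_{13}=b_{24}=B$, and $b_{ij}=0$ on the other four edges. Let $\nu=(W,W,0,0)$. This network has the parameters $\Gamma,B,W$, and also $\Gamma_{\min}=\Gamma$ and $W_0=W$.

Its synchronous state is $\theta^*=(\gamma,\gamma,0,0)$, where $\gamma=\arcsin(W/\Gamma)\le\gmin$. The vectors $(p,-p,q,-q)$ form an invariant subspace of $S(\theta^*)+C(\theta^*)$. With $g'=\Gamma(1+\cos\gamma)/2$, this matrix acts on $(p,q)$ as
\[
\begin{pmatrix}g'+2\delta&0\\0&g'\end{pmatrix}+\begin{pmatrix}-\delta&\delta\\-\delta&\delta\end{pmatrix}
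=\begin{pmatrix}g'+\delta&\delta\\-\delta&g'+\delta\end{pmatrix}.
\]
The eigenvalues are $g'+\delta\pm\ii\delta$. By \eqref{eq:unstable}, $\theta^*$ is unstable for $m>(\Gamma+\delta)/\delta^2=m^\sharp$.

The angle $\gmin$ solves $\Gamma\sin\gmin-B(1-\cos\gmin)=W$. Thus $\gmin\sim W/\Gamma$ as $W\to0$, and $m^*\sim\Gamma^3/(BW)^2\sim m^\sharp$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Exactness on Arbitrary Topologies}\label{sec:ring}

Let $\gamma,\varphi,\kappa$ be as in Theorem~\ref{thm:graph}(b), and put
\[
\zeta=\sqrt{\frac{\cos(\gamma-\varphi)}{\cos(\gamma+\varphi)}}=\frac{1+\kappa}{1-\kappa},\qquad c=\frac d{1+\zeta}.
\]
On a ring of even length $n\ge4$, choose
\[
\begin{array}{lllll}
i\text{ odd:}&\theta_i^*=0,&D_i=\zeta,&\varphi_{i,i+1}=\varphi,&P_{i,i+1}=c/\cos(\gamma+\varphi),\\[2pt]
i\text{ even:}&\theta_i^*=\gamma,&D_i=1,&\varphi_{i,i+1}=0,&P_{i,i+1}=c\zeta/\cos\gamma .
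\end{array}
\]
Let $M_i=mD_i$, and choose $\omega$ so that $F(\theta^*)=0$. For every $i$, we have $w_{i,i+1}/D_i=c\zeta$ and $w_{i,i-1}/D_i=c$. So $w_i/D_i=d$, and $S(\theta^*)+C(\theta^*)$ is circulant. It has the eigenvalue
\[
\Lambda=d\big(1-\cos(2\pi/n)-\ii\kappa\sin(2\pi/n)\big).
\]
Condition \eqref{eq:unstable} becomes $\kappa^2md\,(1+\cos(2\pi/n))>1$. If $2\kappa^2md>1$, this holds for large $n$, which completes the proof of Theorem~\ref{thm:graph}.

\section{Conclusions}\label{sec:concl}

A lossy power network need not be overdamped for an algebraic synchronization test to apply. The optimal condition $\Gamma^2>W(W+2B)$ yields a phase-cohesive synchronous state. This state is stable, with an explicit region of attraction, up to an inertia threshold that diverges as the losses or the angular spread vanish.

Two questions remain open. The threshold \eqref{eq:exact} is exact for all of its parameters, but we have shown $m^*$ to be optimal only as $W\to0$; the exact threshold for each fixed triple $(\Gamma,B,W)$ is not determined here. Also, our regions of attraction for underdamped generators bound a total energy, so the admissible disturbance per generator decreases with the network size. We do not claim that these regions are optimal.

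\end{document}
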